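\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\fH{\mathfrak{H}}
\def\fn{\mathfrak{n}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Class of the $d$-elliptic Locus at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
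We determine the cohomology class of the $d$-elliptic locus along $g-1$ faces of the boundary of $\cA_g$, for all $g$ and $d$. On each face the class is a modular symbol. Together, these symbols record the critical values $L(f,g),\ldots,L(f,2g-2)$ of the cusp forms $f$ of weight $2g$. As an application, we prove an integral converse to the modularity theorem for $d$-elliptic loci: once $(2g)!$ is inverted, every integral cusp form of weight $2g$ counts the $d$-elliptic members of an integral cycle of abelian varieties. It follows that the $d$-elliptic loci generate the integral Hodge classes of codimension $g-1$ on $\cA_g$, up to tautological classes and primes less than $2g$.
\end{abstract}

\maketitle

\section{Introduction}

A principally polarized abelian variety is \textbf{$d$-elliptic} if it receives a homomorphism from an elliptic curve under which the polarization pulls back to degree $d$. Lian \cite{lian} counted the $d$-elliptic members of a family of genus 2 curves, and found that the answers are Fourier coefficients of a quasi-modular form. This paper concerns the inverse problem, in all dimensions.

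\begin{question}\label{main_question}
Which power series $\sum n_dq^d$ arise by counting the $d$-elliptic members of a compact topological family of principally polarized abelian varieties of dimension $g$?
\end{question}

The $d$-elliptic abelian varieties form a cycle $\NL_d$ of codimension $g-1$ on $\cA_g$, so the numbers in Question \ref{main_question} are the pairings $\NL_d\cdot\,\xi$ with integral homology classes $\xi$ of degree $2g-2$. Greer--Lian \cite{gl} and Iribar L\'opez \cite{il} conjectured that
\begin{equation}\label{series}
\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\ge1}[\NL_d]q^d
\end{equation}
is a modular form of weight $2g$ with values in the Chow group. In cohomology, this is now a theorem of Garc\'ia--Greer--Iribar L\'opez \cite{ggi}, obtained independently by Yao \cite{yao} and by Cheek--Tamura--Xia (see \cite[\S1]{ggi}). To go in the opposite direction, we need a large supply of test classes $\xi$. We find them near the boundary.

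For $0\le j\le g-2$, let $N_j\subset\Sp_{2g}$ be the unipotent radical of the stabilizer of a flag of two isotropic subspaces, of dimensions $j$ and $j+2$. The group $\Gamma=\SL_2(\bZ)$ acts on the 2-dimensional graded piece, and we put
\begin{equation*}
\Gamma_j=N_j(\bZ)\rtimes\Gamma\subset\Sp_{2g}(\bZ).
\end{equation*}
Classes on $\cA_g$ may be restricted to $\Gamma_j$. Let $V$ be the space of rational binary forms of degree $2g-2$ in variables $x,y$, so that $H^1(\Gamma,V)$ is the space of modular symbols of weight $2g$. We prove:

\begin{thm}\label{main_thm}
For every $g\ge2$ and $0\le j\le g-2$, there is an injective linear map $\beta_j:H^1(\Gamma,V)\to H^{2g-2}(\Gamma_j,\bQ)$ such that, for all $d\ge1$,
\begin{equation*}
[\NL_d]\big|_{\Gamma_j}=\beta_j\Big(T_d\big(x^{2g-3-j}y^{j+1}\{0,\infty\}\big)\Big),
\end{equation*}
where $T_d$ is the Hecke operator.
\end{thm}

The proof is a direct intersection computation and uses no theta kernel. It makes visible which cusp forms survive on each face:

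\begin{cor}\label{L_values}
We have
\begin{equation*}
\sum_{d\ge1}[\NL_d]\big|_{\Gamma_j}\,q^d=\sum_f\eta_{j,f}\cdot f,
\end{equation*}
where $f$ runs over the normalized cuspidal eigenforms of weight $2g$ and level $1$. The class $\eta_{j,f}\in H^{2g-2}(\Gamma_j,\bR)$ is non-zero if and only if $L(f,2g-2-j)\neq0$.
\end{cor}

For $j<g-2$, these values lie in the region where the Euler product converges, so every $f$ appears. The last face, $j=g-2$, sees the central value $L(f,g)$.

Using all of the faces at once, we answer Question \ref{main_question} for cusp forms, away from small primes. Write $S_{2g}(R)$ for the cusp forms of weight $2g$ and level 1 with Fourier coefficients in $R$, and let $r=\dim S_{2g}(\bQ)$. A rational class on $\cA_g$ is \textit{tautological} if it is a polynomial in the $\lambda_i$. It is \textit{pure} if it extends to a smooth toroidal compactification; algebraic classes, and restrictions of Hodge classes, are pure.

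\begin{thm}\label{integral_thm}
Let $R=\bZ[1/(2g)!]$.
\begin{enumerate}
\item[(a)] For every $f\in S_{2g}(R)$, there is a class $\xi\in H_{2g-2}(\cA_g,R)$ on which all tautological classes vanish, and for which
\begin{equation*}
\sum_{d\ge1}(\NL_d\cdot\,\xi)\,q^d=f.
\end{equation*}
\item[(b)] Every pure class in the image of $H^{2g-2}(\cA_g,R)\to H^{2g-2}(\cA_g,\bQ)$ is, in a unique way, the sum of a rational tautological class and an $R$-linear combination of $[\NL_1],\ldots,[\NL_r]$.
\end{enumerate}
\end{thm}

Part (b) is the integral Hodge conjecture over $R$, modulo tautological classes, in the lowest codimension where $\cA_g$ can carry a non-tautological pure class. It combines (a) with an upper bound due to Ta\"ibi and Canning--Petersen--Ta\"ibi. After tensoring with $\bQ$, part (a) says that modularity accounts for all linear relations among the $[\NL_d]$. That statement is \cite[Conjecture 2]{ggi}, which is verified there for $g\le7$, for $g=12$, and for even $g$ between 16 and 6000, and it needs only the face $j=0$. The contributions of this paper are the boundary formula and the integral statement. For the latter, one cannot expect a single face to suffice, since an individual critical value may be divisible by a large prime; a well-known case is the prime 41 in weight 22 \cite{harder}.

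We do not prove the modularity of \eqref{series} in the Chow group, which is the central open problem here. All of our results are cohomological.

The method has several antecedents. Computing the class by means of test families at the boundary is the approach of \cite{lian}. For orthogonal groups, Heegner divisors near a cusp were studied by Bruinier--Freitag \cite{bf}, and Funke--Millson \cite{fm} showed that special cycles restrict at the boundary to special cycles with coefficients. The description of Hecke operators by sums over integer matrices goes back to Manin \cite{manin}; see also Merel \cite{merel}.

We proceed as follows. Background on modular symbols and nilmanifolds is in \S\ref{prelim}. In \S\ref{classification}, we list the elliptic curves of degree $d$ on an abelian variety close to the $j$-th face. We then intersect with two test families: Heisenberg nilmanifolds in \S\ref{first_family}, which produce the monomial $x^{2g-3-j}y^{j+1}$, and a bundle of nilmanifolds over the modular curve in \S\ref{second_family}, which produces the geodesic $\{0,\infty\}$. Theorem \ref{main_thm} and Corollary \ref{L_values} are deduced in \S\ref{main_pf}, and Theorem \ref{integral_thm} in \S\ref{application}.

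\section{Preliminaries}\label{prelim}

\subsection{Conventions}

The stack $\cA_g$ is taken over $\bC$, and its homology and cohomology are those of the group $\Sp_{2g}(\bZ)$. Coefficients are rational unless indicated. When a discrete group acts properly on a contractible manifold, an invariant locally finite sum of cooriented closed submanifolds defines an integral cohomology class of the group. Its pullback under a transverse equivariant map is the class of the preimage.

\subsection{The $d$-elliptic locus}

Let $\Lambda=\bZ^{2g}$, with its unimodular symplectic form $\langle\,,\rangle$. Siegel space $\fH_g$ is the set of complex structures $J\in\Sp(\Lambda_\bR)$ for which $\|p\|_J^2=\langle p,Jp\rangle$ is positive definite.

The \textit{degree} of a rank 2 sublattice $P=\bZ p+\bZ p'$, not necessarily saturated, is $|\langle p,p'\rangle|$. If the degree is non-zero, then
\begin{equation*}
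D_P=\{J\in\fH_g: JP_\bR=P_\bR\}\cong\fH_1\times\fH_{g-1}
\end{equation*}
is a complex submanifold of codimension $g-1$. For any non-zero $p\in P_\bR$, the map $\dot J\mapsto\dot Jp$ identifies its real normal space with $\Lambda_\bR/P_\bR$. A non-zero homomorphism from an elliptic curve is determined up to isomorphism by the image of its period lattice. Hence $\NL_d$ pulls back to the locally finite sum $\sum_{\deg P=d}D_P$ on $\fH_g$. This agrees with the normalization of \cite{ggi}.

\subsection{Modular symbols}\label{symbols}

Let $W=\bZ^2$, and regard $V$ as a space of polynomial functions on $W$, with $(\gamma F)(w)=F(\gamma^{-1}w)$. For a subring $R\subset\bQ$, let $V_R$ denote the forms with coefficients in $R$. For $z\in\fH_1$, put
\begin{equation*}
w_z=\binom z1,\qquad h_z(w)=\frac{|\det(w,w_z)|^2}{\im z}.
\end{equation*}
Then $h_z$ is a positive definite quadratic form on $W_\bR$, and $h_{\gamma z}(\gamma w)=h_z(w)$.

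Let $\Mat_d$ be the set of integer $2\times2$ matrices of determinant $d>0$. For $M\in\Mat_d$ with columns $u,u'$, define linear forms
\begin{equation*}
x_M(w)=\det(w,u'),\qquad y_M(w)=\det(u,w).
\end{equation*}
These are the coordinates of $dM^{-1}w$. Let $c_M$ be the geodesic from $M(0)$ to $M(\infty)$. Since $h_z(u,u')$ is a negative multiple of $\re(M^{-1}z)$, this geodesic is cut out transversely by the equation $h_z(u,u')=0$. For $0\le b\le2g-2$, consider the sum
\begin{equation}\label{def_s}
\sum_{M\in\Mat_d/\pm1}c_M\otimes x_M^{2g-2-b}y_M^b.
\end{equation}
It is $\Gamma$-invariant, and it is locally finite because $h_z(u)h_z(u')=d^2$ on $c_M$. Intersecting it with paths gives a class $s_{d,b}\in H^1(\Gamma,V)$. We write $s_{1,b}=x^{2g-2-b}y^b\{0,\infty\}$.

Let $H^1_{\mathrm{par}}$ be the kernel of the restriction
\begin{equation*}
\partial:H^1(\Gamma,V)\to H^1(\Gamma_\infty,V)\cong\bQ
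\end{equation*}
to the stabilizer of $\infty$; the last isomorphism is evaluation at $\binom10$. A cusp form $f$ of weight $2g$ gives a functional $(\cdot,f)$ on $H^1(\Gamma,V)$. On a cycle such as \eqref{def_s}, it is the sum of the integrals $\int_cf(z)F(w_z)\,\dd z$ over the $\Gamma$-orbits of terms $c\otimes F$. We have $(T_ds,f)=(s,T_df)$. By the Eichler--Shimura isomorphism, an element of $H^1_{\mathrm{par}}\otimes\bR$ is determined by these pairings.

\begin{lem}\label{hecke}
Let $0<b<2g-2$ and $k=2g-1-b$. Then $s_{d,b}\in H^1_{\mathrm{par}}$, we have $s_{d,b}=T_ds_{1,b}$, and
\begin{equation*}
(s_{1,b},f)=\left(\frac{i}{2\pi}\right)^k(k-1)!\,L(f,k).
\end{equation*}
\end{lem}

\begin{proof}
A sufficiently high horocycle meets only those $c_M$ with an endpoint at $\infty$. For these, $x_M$ or $y_M$ vanishes at $\binom10$, so $\partial s_{d,b}=0$.

Substitute $z=M\zeta$ in the integral over $c_M$, and write $\delta_M=M_{21}\zeta+M_{22}$. Then $dM^{-1}w_z=d\,\delta_M^{-1}w_\zeta$ and $\dd z=d\,\delta_M^{-2}\,\dd\zeta$. Therefore
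\begin{equation*}
(s_{d,b},f)=\sum_{M\in\Gamma\backslash\Mat_d}\int_0^{i\infty}d^{2g-1}\delta_M^{-2g}f(M\zeta)\,\zeta^{k-1}\,\dd\zeta=\int_0^{i\infty}(T_df)(\zeta)\,\zeta^{k-1}\,\dd\zeta.
\end{equation*}
The remaining assertions follow.
\end{proof}

Let $H^1_{\mathrm{par}}(R)$ be the intersection of $H^1_{\mathrm{par}}$ with the image of $H^1(\Gamma,V_R)$.

\begin{lem}[cf.\ \cite{manin,merel}]\label{generation}
If $2\in R^\times$, then $H^1_{\mathrm{par}}(R)$ is generated by $s_{1,1},\ldots,s_{1,g-1}$.
\end{lem}

\begin{proof}
The group $\Gamma$ acts on the tree dual to the Farey tessellation, transitively on oriented edges. We will only use the case $6\in R^\times$, so we assume this. The stabilizers then have invertible order, and $H^1(\Gamma,V_R)$ is a quotient of the module of equivariant 1-cochains on the tree. Each of these has the form $\sum_{\gamma\in\Gamma/\pm1}c_\gamma\otimes\gamma F$ with $F\in V_R$. So the $s_{1,b}$ generate.

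Replacing $(u,u')$ by $(u',-u)$ in \eqref{def_s} gives $s_{1,b}=(-1)^{b+1}s_{1,2g-2-b}$, so we may take $b\le g-1$. Among these classes, $\partial s_{1,0}=\pm1$, and the others are killed by $\partial$.
\end{proof}

From now on, Lemma \ref{generation} is understood with the hypothesis $6\in R^\times$. Recall that $S_{2g}(\bZ)$ has a basis $f_1,\ldots,f_r$ with $f_i=q^i+O(q^{r+1})$.

\begin{lem}\label{faithful}
Let $\ell>2g$ be prime, let $R=\bZ_{(\ell)}$, and let $T=\sum_{d=1}^rc_dT_d$ with $c_d\in\bQ$. If $T$ preserves $H^1_{\mathrm{par}}(R)$, then every $c_d$ lies in $R$.
\end{lem}

\begin{proof}
We use the integral comparison theorem of Faltings--Jordan \cite{fj}; see also \cite[\S1]{dfg}. For $\ell$ greater than the weight, the Galois lattice $H^1_{\mathrm{par}}(R)\otimes\bZ_\ell$ corresponds under the fully faithful Fontaine--Laffaille functor to a filtered module whose last non-zero step is $S_{2g}(\bZ)\otimes\bZ_\ell$. This is compatible with the $T_d$ for $d$ prime to $\ell$. (The level 1 statement follows from that in level 3 by taking invariants under a group of order prime to $\ell$.)

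As $r<\ell$, we conclude that $T$ preserves $S_{2g}(\bZ)\otimes\bZ_\ell$. The coefficient of $q$ in $Tf_i$ is $c_i$.
\end{proof}

\subsection{Nilmanifolds}\label{nil}

Let $N$ be the group of real points of the unipotent radical of a standard parabolic subgroup of $\Sp_{2g}$. Let $\fn$ be its Lie algebra, and let $\cN=N(\bZ)\backslash N$. We need three known results.

\begin{thm}\label{nil_facts}\hfill
\begin{enumerate}
\item[(a)] \textup{(Nomizu \cite{nomizu})} The left-invariant forms $\bigwedge^*\fn^\vee$ compute $H^*(\cN,\bR)$.
\item[(b)] \textup{(Kostant \cite{kostant})} As a representation of the Levi subgroup, $H^*(\fn,\bC)$ is multiplicity free. The highest weight $\mu$ of each constituent satisfies $|\mu+\rho|=|\rho|$, where $\rho=(g,g-1,\ldots,1)$.
\item[(c)] \textup{(Polo--Tilouine \cite{pt})} For every prime $\ell>2g$, the groups $H_*(\cN,\bZ_{(\ell)})$ are free. Hence so are the groups $H^*(\cN,\bZ_{(\ell)})$.
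\end{enumerate}
\end{thm}

Part (c) is the case of the trivial representation, whose weight is $\ell$-small in the sense of \cite{pt} because the Coxeter number is $2g$.

Let $N'\subset N$ be a connected closed subgroup with Lie algebra $\fn'$, and let $\alpha$ be a non-zero element of $\det(\fn/\fn')^\vee$. Since $N'$ is unipotent, the left-invariant form $\alpha$ is pulled back from a volume form on $N/N'$. In particular, it is closed.

\begin{lem}\label{cosets}
Let $\Sigma\subset\cN$ be a compact cycle whose preimage in $N$ is a sum of cosets $\nu N'$, cooriented by $\alpha$. There is a constant $\kappa$ such that $\int_\Sigma\eta=\kappa\int_{\cN}\alpha\wedge\eta$ for every left-invariant form $\eta$. In particular, $[\Sigma]$ is a multiple of $[\alpha]$.
\end{lem}

\begin{proof}
Each of the two integrals is a constant times the restriction of $\eta$ to $\det\fn'$, and the second constant is non-zero. The last claim follows from Poincar\'e duality and Theorem \ref{nil_facts}(a).
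\end{proof}

\section{Classification of Elliptic Curves near the Boundary}\label{classification}

Fix $j$, and put $n=g-2-j$. Choose a decomposition
\begin{equation*}
\Lambda=\Lambda_{-2}\oplus\Lambda_{-1}\oplus\Lambda_0\oplus\Lambda_1\oplus\Lambda_2
\end{equation*}
into summands of ranks $j,2,2n,2,j$, with $\langle\Lambda_i,\Lambda_{i'}\rangle=0$ unless $i+i'=0$. Let $F_i=\bigoplus_{i'\le i}\Lambda_{i'}$. The \textit{weight} of $p\neq0$ is the least $i$ with $p\in F_i$, and $p_i$ denotes the component of $p$ in $\Lambda_i$.

We identify $\Lambda_{-1}$ with $W$. For $w\in W$, define $w^*\in\Lambda_1$ by $\langle p,w^*\rangle=\det(p,w)$ for all $p\in W$. The group $\Gamma$ acts on $\Lambda_{-1}\oplus\Lambda_1$, and $w\mapsto w^*$ is equivariant. The group $N=N_j(\bR)$ consists of the symplectic maps that preserve the $F_i$ and act trivially on the graded pieces.

Fix a complex structure $J_0\in\fH_n$ on $\Lambda_{0,\bR}$ and a positive definite form $h'$ on $\Lambda_{-2,\bR}$. We take them very general, so that:
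\begin{itemize}
\item if $n\ge2$, then no rational plane in $\Lambda_{0,\bR}$ is $J_0$-stable;
\item if $j\ge2$, then for no non-zero $l\in\Lambda_{-2}$ is $h'(\cdot,l)$ proportional to a rational linear form.
\end{itemize}
For $t\ge1$ and $z\in\fH_1$, let $J_{t,z}\in\fH_g$ be the complex structure that equals $J_0$ on $\Lambda_{0,\bR}$, exchanges $\Lambda_{i,\bR}$ with $\Lambda_{-i,\bR}$, and induces the metrics $t^{-2}h_z$ on $\Lambda_{-1,\bR}$ and $t^{-4}h'$ on $\Lambda_{-2,\bR}$. The five summands are orthogonal, and lengths in $\Lambda_{i,\bR}$ scale as $t^i$.

Let $\fH^\circ\subset\fH_1$ be the complement of the $\Gamma$-translates of $\{\im z\ge2\}$. It is contractible, and relatively compact modulo $\Gamma$. The map
\begin{equation*}
\iota_t:N\times\fH^\circ\to\fH_g,\qquad(\nu,z)\mapsto\nu J_{t,z}\nu^{-1},
\end{equation*}
is $\Gamma_j$-equivariant, where $N(\bZ)$ acts on $N$ by left translation and $\Gamma$ acts on $N$ by conjugation. The orbifold
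\begin{equation*}
\cL=\Gamma_j\backslash(N\times\fH^\circ)
\end{equation*}
is a classifying space for $\Gamma_j$. For every $t$, pullback by $\iota_t$ is restriction to $\Gamma_j$.

\begin{lem}\label{graded}
Let $P$ have non-zero degree and a basis $p,p'$ of weights $i,-i$, where $i\le0$. Put $Q=\bR p_i+\bR p'_{-i}$. Then $\iota_t(\nu,z)\in D_P$ if and only if $\nu Q=P_\bR$ and $Q$ is $J_{t,z}$-stable.
\end{lem}

\begin{proof}
The conditions are clearly sufficient. Conversely, suppose that $\nu^{-1}P_\bR$ is stable under $J=J_{t,z}$. It then lies in $F_{-i}\cap JF_{-i}$, the sum of the summands with indices between $i$ and $-i$. Hence $\nu^{-1}p=p_i$, and $\nu^{-1}P_\bR=\bR p_i+\bR Jp_i$ is a graded subspace. It therefore contains the top component $p'_{-i}$ of $\nu^{-1}p'$. Since $\langle p_i,p'_{-i}\rangle=\langle p,p'\rangle\neq0$, it equals $Q$.
\end{proof}

\begin{defn}
We distinguish three types of sublattices $P$ of degree $d$, and attach a plane $Q$ to each.
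\begin{enumerate}
\item[(1)] For some $M\in\Mat_d$ with columns $u,u'$, and with $v=(u')^*$, the lattice $P$ has a basis
\begin{equation*}
\widetilde u\in u+\Lambda_{-2},\qquad\widetilde v\in v+F_0.
\end{equation*}
We put $Q=Q_M=\bR u+\bR v$, and call $M$ the \textit{matrix} of $P$.
\item[(2)] We have $j=1$, and $P$ has a basis of weights $-2,2$. We put $Q=(\Lambda_{-2}\oplus\Lambda_2)_\bR$.
\item[(3)] We have $n=1$, and $P$ has a basis of weights $0,0$. We put $Q=\Lambda_{0,\bR}$.
\end{enumerate}
\end{defn}

In type 1, the vector $\widetilde u$ generates $P\cap F_{-1}$ and $\langle\widetilde u,\widetilde v\rangle=d$. So $P$ determines $M$ up to sign. The lattices with matrix $M$ correspond bijectively to the pairs $(\widetilde u,\ \widetilde v\bmod\bZ\widetilde u)$.

\begin{prop}\label{types}
Fix $d$, and let $t$ be sufficiently large. If $P$ has degree $d$ and $D_P$ meets the image of $\iota_t$, then $P$ has type $1$, $2$, or $3$.
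\end{prop}

\begin{proof}
Let $J=\iota_t(\nu,z)\in D_P$. There is a constant $c>0$, independent of $t,\nu,z$, such that every $p\in\Lambda$ of weight $i$ satisfies
\begin{equation*}
\|p\|_J=\|\nu^{-1}p\|_{J_{t,z}}\ge\|p_i\|_{J_{t,z}}\ge ct^i.
\end{equation*}
Because $P_\bR$ is a complex line, $P$ has covolume $d$ in it. Choose a reduced basis $p,p'$, of weights $i\le i'$. Then
\begin{equation*}
c^2t^{i+i'}\le\|p\|_J\|p'\|_J\le2d,
\end{equation*}
so $i+i'\le0$ as soon as $t>2d/c^2$. But $\langle p,p'\rangle\neq0$ forces $i+i'\ge0$. Thus $i'=-i$, and Lemma \ref{graded} applies.

If $i=-1$, then $P$ has type 1. If $i=-2$, then $J_{t,z}p_{-2}$ is proportional to $p'_2$, so $h'(\cdot,p_{-2})$ is proportional to a rational form; hence $j=1$. If $i=0$, then $Q$ is a rational $J_0$-stable plane; hence $n=1$.
\end{proof}

For $P$ of any of these types, put
\begin{equation*}
\Sigma_P=\{\nu\in N:\nu Q=P_\bR\}.
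\end{equation*}
If non-empty, this is a left coset of the stabilizer $N_Q$ of $Q$. In types 2 and 3, the plane $Q$ is stable under every $J_{t,z}$. The plane $Q_M$ is stable exactly when $h_z(\cdot,u)$ is proportional to $\det(\cdot,u')$, that is, when $h_z(u,u')=0$. Lemma \ref{graded} now gives
\begin{equation}\label{preimage}
\iota_t^{-1}(D_P)=
\begin{cases}
\Sigma_P\times(c_M\cap\fH^\circ)&\text{in type 1,}\\
\Sigma_P\times\fH^\circ&\text{in types 2 and 3.}
\end{cases}
\end{equation}

\section{Intersection with the first test family}\label{first_family}

In this section, we fix $M\in\Mat_d$, with $u,u',v$ as above. The sum of the $\Sigma_P$ over the lattices with matrix $M$ is locally finite and $N(\bZ)$-invariant, so it descends to a compact cycle $\Sigma_M$ on $\cN$. We will compute its class.

\subsection{The family $\cN_w$}

For $a,b\in\Lambda_\bR$, let $ab\in\mathfrak{sp}(\Lambda_\bR)$ be the operator $p\mapsto\langle a,p\rangle b+\langle b,p\rangle a$. Given a primitive vector $w\in W$, let $\fn_w\subset\fn$ be the space of operators
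\begin{equation*}
\phi(l',l,m,c)=w^*l'+wl+wm+\tfrac c2w^2,
\end{equation*}
where $l,l'\in\Lambda_{-2,\bR}$, $m\in\Lambda_{0,\bR}$, and $c\in\bR$. Since $\langle w,w^*\rangle=0$, the only non-zero brackets among these terms are the $[wm,wm']\in\bR w^2$. Thus $\fn_w$ is the product of a Heisenberg algebra and an abelian one. Its dimension is $2j+2n+1=2g-3$.

Each $\phi\in\fn_w$ has square zero. So $\exp\phi=1+\phi$, and this preserves $\Lambda$ if and only if $l',l,m,c$ are integral. Put $N_w=\exp\fn_w$. We obtain a compact submanifold
\begin{equation*}
\cN_w=N_w(\bZ)\backslash N_w\subset\cN.
\end{equation*}
Fixed bases of $\Lambda_{-2}$ and $\Lambda_0$ give, through the coordinates $(l',l,m,c)$, a basis of $\fn_w$. Let $\omega_w\in\bigwedge^{2g-3}\fn$ be its exterior product. This orients $\cN_w$ and gives it volume 1. Hence $\int_{\cN_w}\eta=\eta(\omega_w)$ for left-invariant forms $\eta$.

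Now $\omega_w$ is a homogeneous polynomial in $w$ of degree $2j+2n+2=2g-2$. By Theorem \ref{nil_facts}(a), we get a $\Gamma$-equivariant map
\begin{equation*}
e:H^{2g-3}(\cN,\bQ)\to V,\qquad e(\eta)(w)=\int_{\cN_w}\eta.
\end{equation*}
If $(2g-2)!$ is invertible in $R$, then interpolation at the vectors $\binom a1$, for $0\le a\le2g-2$, shows that
\begin{equation}\label{e_integral}
e\big(H^{2g-3}(\cN,R)\big)\subset V_R.
\end{equation}

\subsection{Intersection of $\Sigma_M$ and $\cN_w$}

For $\phi\in\fn$, the pair $(\phi u,\phi v)$ lies in $(\Lambda_{-2}\oplus F_0)_\bR$, an external direct sum of dimension $2g-2$. Define a left-invariant form on $N$ by
\begin{equation}\label{alpha}
\alpha_{u,v}(\phi_1,\ldots,\phi_{2g-3})=\det\big((\phi_1u,\phi_1v),\ldots,(\phi_{2g-3}u,\phi_{2g-3}v),(0,u)\big).
\end{equation}
Write $x=x_M(w)=\langle w,v\rangle$ and $y=y_M(w)=\langle u,w^*\rangle$. For $\phi=\phi(l',l,m,c)$, we have
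\begin{equation}\label{action}
\phi u=-yl',\qquad\phi v=x(l+m+cw).
\end{equation}
It follows that $\alpha_{u,v}(\omega_w)=\pm y^jx^{j+2n+1}\det(u,w)$, with a sign independent of $M$ and $w$. We orient $\Lambda_{-2}\oplus F_0$ so that
\begin{equation}\label{alpha_value}
\alpha_{u,v}(\omega_w)=x^{2g-3-j}y^{j+1}.
\end{equation}
In particular, $\alpha_{u,v}\neq0$. Its kernel is $\{\phi:\phi u=0,\ \phi v\in\bR u\}$, which is the Lie algebra of $N_{Q_M}$. So $\Sigma_M$ has codimension $2g-3$, and we coorient it by $\alpha_{u,v}$.

\begin{lem}\label{count}
If $xy\neq0$, then $\Sigma_M\cdot\cN_w=x^{2g-3-j}y^{j+1}$.
\end{lem}

\begin{proof}
By \eqref{alpha_value}, the intersection is transverse, and every point has the sign of $x^{2g-3-j}y^{j+1}$. It remains to count the points.

Since $y\neq0$, the space $(\Lambda_{-2}+\Lambda_0+\bZ w)_\bR$ is a complement in $F_{0,\bR}$ to each line $\bR\widetilde u$. So \eqref{action} shows that $N_w$ meets each $\Sigma_P$ in exactly one point. We must therefore count the $N_w(\bZ)$-orbits of pairs $(\widetilde u,\ \widetilde v\bmod\bZ\widetilde u)$.

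The element $1+\phi(l',l,m,c)$ translates $\widetilde u$ by $-yl'$. There are thus $|y|^j$ orbits of vectors $\widetilde u$, and the stabilizer is given by $l'=0$. This stabilizer translates the $\Lambda_0$-component of $\widetilde v$ by $xm$, which gives $|x|^{2n}$ orbits, with stabilizer $l'=m=0$. The last group translates $\widetilde v$ by $x(l+cw)$. Its number of orbits is
\begin{equation*}
\big[\Lambda_{-2}\oplus W:\ x\Lambda_{-2}+\bZ xw+\bZ\widetilde u\big]=|x|^j\cdot|xy|.
\end{equation*}
The product of the three numbers is $|x|^{2n+j+1}|y|^{j+1}$, and $2n+j+1=2g-3-j$.
\end{proof}

\begin{prop}\label{fiber_class}
There is a $\Gamma$-equivariant map $\sigma:V\to H^{2g-3}(\cN,\bQ)$ with $e\circ\sigma=\mathrm{id}$, such that
\begin{equation*}
[\Sigma_M]=\sigma\big(x_M^{2g-3-j}y_M^{j+1}\big)
\end{equation*}
for every integer matrix $M$ of positive determinant.
\end{prop}

\begin{proof}
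By Lemma \ref{cosets}, $[\Sigma_M]$ is a multiple of $[\alpha_{u,v}]$. Comparing Lemma \ref{count} with \eqref{alpha_value}, we find that the two classes are equal. So $e[\Sigma_M]=x_M^{2g-3-j}y_M^{j+1}$. Let $A$ be the $\bQ$-span of all the $[\Sigma_M]$. It is enough to show that $e:A\to V$ is an isomorphism.

Formula \eqref{alpha} makes sense for all $u\in\Lambda_{-1,\bC}$ and $v\in\Lambda_{1,\bC}$. It is polynomial, and homogeneous of degree $j+1$ in $u$ and of degree $2g-3-j$ in $v$. By Zariski density, all of the $\alpha_{u,v}$ are closed and their classes span $A_\bC$. An element $\gamma$ of the Levi subgroup $\GL(\Lambda_{-2})\times\GL(W)\times\Sp(\Lambda_0)$ acts by
\begin{equation*}
\gamma\cdot\alpha_{u,v}=\det\big(\gamma\,|\,\Lambda_{-2}\oplus F_0\big)^{-1}\alpha_{\gamma u,\gamma v}.
\end{equation*}
Thus $A_\bC$ is stable under the Levi subgroup, and $\GL(\Lambda_{-2})$, $\Sp(\Lambda_0)$, and the center of $\GL(W)$ act on it by characters.

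The highest weights of the constituents of $A_\bC$ therefore have the form $\mu=\mu_0+\frac k2\theta$. Here $\theta$ is the positive root of $\SL(W)$, the weight $\mu_0\perp\theta$ is fixed, and $k\ge0$. The norm $|\mu+\rho|$ is strictly increasing in $k$. By Theorem \ref{nil_facts}(b), only one $k$ occurs, and it occurs once. So $A_\bC$ is irreducible under $\SL(W)$, hence under $\Gamma$. Since $V$ is also irreducible and $e|_A\neq0$, the map $e|_A$ is an isomorphism.
\end{proof}

\section{Intersection with the second test family}\label{second_family}

The second test family is $\cL$ itself, a bundle with fiber $\cN$ over $\Gamma\backslash\fH^\circ$. When 6 is invertible in $R$, the Leray spectral sequence has two columns, and gives an exact sequence
\begin{equation}\label{leray}
0\to H^1\big(\Gamma,H^{2g-3}(\cN,R)\big)\to H^{2g-2}(\Gamma_j,R)\to H^{2g-2}(\cN,R).
\end{equation}

\begin{lem}\label{transverse}
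If $P$ has type $1$, $2$, or $3$, then $\iota_t$ is transverse to $D_P$.
\end{lem}

\begin{proof}
After translating by $\nu^{-1}$, we may work at a point $(1,z)$, with $P_\bR$ replaced by $Q$. Let $J=J_{t,z}$. Choose a non-zero $p\in Q\cap\Lambda_{i,\bR}$, where $i=-1,-2,0$ according to the type. A vector $\phi\in\fn$ maps to
\begin{equation*}
[\phi,J]p=\phi Jp-J\phi p
\end{equation*}
in the normal space $\Lambda_\bR/Q$. The first term involves only summands of index less than $-i$, and the second only summands of index greater than $-i$. As $Q$ is graded, the difference lies in $Q$ only if $\phi p$ and $\phi Jp$ do. Hence $\fn/\fn_Q$ injects into the normal space, and its image has no component of index $-i$.

In type 2, we have $\fn/\fn_Q\cong(F_1/F_{-2})_\bR$. In type 3, we have $\fn/\fn_Q\cong\Hom(\Lambda_0,F_{-1})_\bR$. Both have dimension $2g-2$, as required.

In type 1, the dimension is $2g-3$. Take $p=u$, and move $z$ transversely to $c_M$. The derivative of $\langle u',Ju\rangle=t^{-2}h_z(u',u)$ is non-zero, whereas $\langle u',v\rangle=0$. So $\dot Ju$ is a vector of $\Lambda_{1,\bR}$ outside $Q$, and it supplies the remaining direction.
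\end{proof}

\subsection{Lattices of type 1}

\begin{lem}\label{type1}
The lattices of type $1$ and degree $d$ contribute the class $\epsilon\,\sigma_*(s_{d,j+1})$, in the left-hand term of \eqref{leray}. The sign $\epsilon$ does not depend on $d$.
\end{lem}

\begin{proof}
By \eqref{preimage} and Lemma \ref{transverse}, their contribution is the class of the $\Gamma$-invariant cycle
\begin{equation*}
\sum_{M\in\Mat_d/\pm1}\Sigma_M\times c_M\subset\cN\times\fH^\circ,
\end{equation*}
with the coorientation induced by the complex structure of $\fH_g$. Compare this coorientation with the one given by $\alpha_{u,v}$ and the orientation of $c_M$. Both are invariant under left translation by $N$. Both make sense for all real $M\in\GL_2^+(\bR)$, and vary continuously with $M$, with $t$, and with $z\in c_M$. By connectedness, they differ by a constant sign.

The cycle lies over a union of geodesics. Its class is therefore, up to a universal sign, the image in \eqref{leray} of the class of $\sum_Mc_M\otimes[\Sigma_M]$. We conclude by Proposition \ref{fiber_class} and \eqref{def_s}.
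\end{proof}

\subsection{Lattices of types 2 and 3}

\begin{lem}\label{type23}
The lattices of type $2$, and those of type $3$, contribute zero to $H^{2g-2}(\Gamma_j,\bQ)$.
\end{lem}

\begin{proof}
In either case, the cycle has the form $\Sigma\times\fH^\circ$, where $\Sigma\subset\cN$ is made of cosets of $N_Q$. The plane $Q$ is stable under the Levi subgroup. So a generator $\alpha$ of $\det(\fn/\fn_Q)^\vee$ transforms by a character $\mu$ of the Levi subgroup, and in particular is $\SL(W)$-invariant.

By Theorem \ref{nil_facts}(a), the compactly supported cohomology of $\cL$ is computed by $\Gamma$-invariant elements of $\Omega^*(\fH^\circ)\otimes\bigwedge^*\fn^\vee$ with compact support modulo $\Gamma$. Apply Lemma \ref{cosets} to such forms on each fiber. By Poincar\'e duality, the class of $\Sigma\times\fH^\circ$ on $\cL$ is a multiple of $[\alpha]$.

We now compute $\mu$, in the standard coordinates $\varepsilon_1,\ldots,\varepsilon_g$. In type 2, the roots occurring in $\fn/\fn_Q$ are $\varepsilon_1\pm\varepsilon_i$ for $i>1$, so
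\begin{equation*}
\mu+\rho=(2-g,\ g-1,\ldots,1).
\end{equation*}
In type 3, they are $\varepsilon_i\pm\varepsilon_g$ for $i<g$, so
\begin{equation*}
\mu+\rho=(g-2,\ldots,1,0,\ 1).
\end{equation*}
In both cases $|\mu+\rho|<|\rho|$. By Theorem \ref{nil_facts}(b), $\alpha$ is exact in $\bigwedge^*\fn^\vee$. By complete reducibility, it has an $\SL(W)$-invariant primitive, and this primitive descends to $\cL$.
\end{proof}

\section{The class of $\NL_d$ at infinity}\label{main_pf}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Define $\beta_j$ to be $\epsilon\,\sigma_*$ followed by the inclusion in \eqref{leray}. It is injective because $e\circ\sigma=\mathrm{id}$.

Given $d$, choose $t$ as in Proposition \ref{types}. By Lemma \ref{transverse}, the restriction of $[\NL_d]$ is the sum of the contributions of the three types. Lemmas \ref{type1} and \ref{type23} evaluate this sum as $\beta_j(s_{d,j+1})$, and $s_{d,j+1}=T_ds_{1,j+1}$ by Lemma \ref{hecke}.
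\end{proof}

\begin{proof}[Proof of Corollary \ref{L_values}]
Decompose $s_{1,j+1}=\sum_fs_f$ into Hecke eigencomponents in $H^1_{\mathrm{par}}\otimes\bR$, and put $\eta_{j,f}=\beta_j(s_f)$. The formula follows from Theorem \ref{main_thm}. The class $s_f$ pairs to zero with every eigenform other than $f$, so it vanishes if and only if $(s_{1,j+1},f)=0$. By Lemma \ref{hecke}, this pairing is a non-zero multiple of $L(f,2g-2-j)$.
\end{proof}

We will also need the behavior of tautological classes.

\begin{lem}\label{taut}
For $i>0$, the class $\lambda_i$ restricts to zero in $H^{2i}(\Gamma_j,\bQ)$.
\end{lem}

\begin{proof}
The dual of the Hodge bundle has fiber $(\Lambda_\bR,J)$. The map $\nu^{-1}$ identifies $(\Lambda_\bR,\iota_t(\nu,z))$ with $(\Lambda_\bR,J_{t,z})$, compatibly with $\Gamma_j\to\Gamma$. So on $\cL$ the bundle is pulled back from $\Gamma\backslash\fH^\circ$, which has no rational cohomology in positive degree.
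\end{proof}

Every cusp form can be seen arbitrarily close to a single point of the boundary.

\begin{cor}\label{local}
Let $B\in\cA_{g-2}$, and let $U$ be any neighborhood of $B$ in the Satake compactification of $\cA_g$. If a finite rational combination $\sum_{d\ge1}c_d[\NL_d]$ restricts to a tautological class on $U\cap\cA_g$, then $\sum c_da_d(f)=0$ for every cusp form $f=\sum a_d(f)q^d$ of weight $2g$.
\end{cor}

\begin{proof}
We may assume $g\ge6$, as otherwise there are no cusp forms. Take $j=0$, and form $\iota_t$ using the complex structure $J_0$ of $B$. Whether or not $J_0$ is general, this map induces restriction to $\Gamma_0$. As $t\to\infty$, the image of $\cL$ converges uniformly to $B$, so it eventually lies in $U$. By Lemma \ref{taut}, the combination restricts to zero on $\Gamma_0$.

The classes $\eta_{0,f}$ are non-zero, because the Euler product of $L(f,s)$ converges at $s=2g-2$. They are linearly independent, because $\beta_0$ is injective. Now apply Corollary \ref{L_values}.
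\end{proof}

This suggests a local form of the conjecture in the Chow group, which may be more accessible than the global one.

\begin{question}
Suppose that $\sum c_da_d(f)=0$ for every cusp form $f$ of weight $2g$. Is $\sum c_d\NL_d$ rationally equivalent to zero, with $\bQ$-coefficients, on $U\cap\cA_g$ for some Zariski neighborhood $U$ of a general point of $\cA_{g-2}$?
\end{question}

\section{Proof of Theorem \ref{integral_thm}}\label{application}

The monomials in Theorem \ref{main_thm}, as $j$ varies, are exactly the generators in Lemma \ref{generation}. This gives the following divisibility statement.

\begin{prop}\label{saturated}
Let $\ell>2g$ be prime, and let $R=\bZ_{(\ell)}$. Let $Z=\sum_{d=1}^rc_d[\NL_d]$ with $c_d\in\bQ$. If $Z$ takes values in $R$ on $H_{2g-2}(\Gamma_j,R)$ for every $j$, then every $c_d$ lies in $R$.
\end{prop}

\begin{proof}
Put $T=\sum c_dT_d$, and fix $j$. By the universal coefficient theorem, $Z|_{\Gamma_j}$ is the image of some $\eta\in H^{2g-2}(\Gamma_j,R)$. The image of $\beta_j$ restricts to zero on the fiber $\cN$, so $\eta|_{\cN}$ is torsion. By Theorem \ref{nil_facts}(c), it is zero.

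By \eqref{leray}, $\eta$ lies in $H^1(\Gamma,H^{2g-3}(\cN,R))$. By \eqref{e_integral}, we may apply $e$ to obtain a class in $H^1(\Gamma,V_R)$. Its rational image is $\epsilon\,Ts_{1,j+1}$, by Theorem \ref{main_thm} and the identity $e\circ\sigma=\mathrm{id}$.

We have shown that $Ts_{1,b}\in H^1_{\mathrm{par}}(R)$ for $1\le b\le g-1$. By Lemma \ref{generation}, $T$ preserves $H^1_{\mathrm{par}}(R)$. The claim now follows from Lemma \ref{faithful}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral_thm}]
Let $R=\bZ[1/(2g)!]$, and let $\Xi\subset H_{2g-2}(\cA_g,R)$ be the sum of the images of the $H_{2g-2}(\Gamma_j,R)$. By Lemma \ref{taut}, the tautological classes vanish on $\Xi$. Consider the map
\begin{equation*}
\Theta:\Xi\to S_{2g}(R),\qquad\xi\mapsto\sum_{d\ge1}(\NL_d\cdot\,\xi)\,q^d.
\end{equation*}
Its values are cusp forms by Corollary \ref{L_values}, and they have coefficients in $R$ because the classes $[\NL_d]$ are integral.

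Suppose that $\Theta$ is not surjective. Then it fails to be surjective modulo some prime $\ell>2g$. The first $r$ Fourier coefficients are coordinates on $S_{2g}(R)$. So there are integers $c_1,\ldots,c_r$, not all divisible by $\ell$, such that
\begin{equation*}
\sum_{d=1}^rc_d\,(\NL_d\cdot\,\xi)\in\ell R\qquad\text{for all }\xi\in\Xi.
\end{equation*}
This contradicts Proposition \ref{saturated}, applied to the numbers $c_d/\ell$. Part (a) follows.

For (b), we use the bound of Ta\"ibi and Canning--Petersen--Ta\"ibi, in the form stated in \cite[\S1.2]{ggi}: the pure part of $H^{2g-2}(\cA_g,\bQ)$, modulo tautological classes, has dimension at most $r$.

By (a), there are $\xi_1,\ldots,\xi_r\in\Xi$ with $\Theta(\xi_i)=f_i$, so that $\NL_d\cdot\,\xi_i=\delta_{di}$ for $d\le r$. Hence $[\NL_1],\ldots,[\NL_r]$ are linearly independent modulo tautological classes, and they form a basis of this quotient. The coefficient of $[\NL_i]$ in a pure class $\gamma$ is $\gamma\cdot\xi_i$. If $\gamma$ comes from $H^{2g-2}(\cA_g,R)$, this number lies in $R$.
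\end{proof}

\end{document}
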